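\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Wy}{\mathsf{W}}
\newcommand{\Zb}{\overline{Z}}
\newcommand{\Zt}{\widetilde{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\inv}{^{-1}}
\newcommand{\LG}{\mathrm{LG}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\dv}{div}

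\title{A Landau-Ginzburg model for Lagrangian Grassmannians and other homogeneous spaces at all values of the quantum parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Rietsch \cite{R} attached to every projective homogeneous space $X=G^\vee/P^\vee$ a Landau-Ginzburg model inside the Langlands dual group $G$. For the Lagrangian Grassmannian $\LG(m)$, Pech and Rietsch \cite{PR} proved that this model is an explicit rational function in the Pl\"ucker coordinates of an orthogonal Grassmannian. Their theorem followed one of Marsh and Rietsch for Grassmannians \cite{MR}. It has been extended to cominuscule spaces by Spacek and Wang \cite{SW}, and there is an analogue for partial flag varieties of type $A$ \cite{LRYZ}. Lam and Templier \cite{LT} for minuscule $X$, and Chow \cite{C1} in general, identified the Gauss-Manin system of the model with the quantum connection.

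All of these results require the quantum parameters to be invertible. In particular the models do not see the ordinary cohomology ring of $X$. In this paper we remove that restriction, for every $X$. We extend the model, explicitly in Pl\"ucker coordinates, to a flat family over the whole affine space of quantum parameters. We prove that its Jacobi ring and Brieskorn lattice are the equivariant quantum cohomology ring and quantum connection of $X$, with nothing inverted. We also prove that no other extension with a logarithmic volume form has this Jacobi ring. The precise statement is Theorem~\ref{t:main}.

Here is the case of $\LG(2)$. In the affine coordinates given by $p_\emptyset=1$, the superpotential of \cite{PR} is
\[
W=p_1+\frac{p_2^2}{p_1p_2-p_{21}}+q\,\frac{p_1}{p_{21}},
\]
and setting $q=0$ in this formula leaves no critical points. Our family is the spectrum of the algebra generated by $q$ and
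\[
(a_1,a_2,a_3)=(p_1,p_2,p_{21}),\quad b=\frac{p_2^2}{p_1p_2-p_{21}},\quad
(c_1,c_2,c_3)=\Bigl(\frac{qp_1}{p_{21}},\frac{qp_2}{p_{21}},\frac{q^2}{p_{21}}\Bigr),
\]
so that $W=a_1+b+c_1$. The fibres with $q\neq0$ are unchanged. The fibre over $q=0$ has the four components
\begin{gather*}
\{c_1=c_2=c_3=0,\ b(a_1a_2-a_3)=a_2^2\},\qquad \{a_2=a_3=c_2=c_3=0\},\\
\{a_1=a_2=a_3=0,\ b(c_1c_2-c_3)=c_2^2\},\qquad \{a_3=c_3=0,\ a_2=a_1b,\ c_2=c_1b\},
\end{gather*}
one for each torus fixed point of $\LG(2)$. In general the central fibre has a stratum of codimension $k$ for each $k$-dimensional projected Richardson variety of $X$.

For $X=\mathbb P^n$ the family is $q=x_0\cdots x_n$ with $W=x_0+\dots+x_n$. Such logarithmic models are known for toric varieties \cite{RS,CCIT}. For minuscule $X$, Rietsch's model is the Kloosterman family of \cite{HNY}, see \cite{LT}, and its monodromy at $q=0$ is studied in \cite{HNY} by nearby cycles on an affine flag variety. A central fibre dual to the boundary strata of $X$ is what intrinsic mirror symmetry \cite{GS,KY} leads one to expect. We do not prove that our family is the intrinsic mirror.

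The main idea is to view Rietsch's variety as a quotient of an open part of the graph of a torus element acting on the full flag variety. We then let the graph degenerate as in the work of Brion and Polo \cite{Br,BP}. The computation of the critical scheme extends Rietsch's to the boundary, where it meets equations of the kind used by B\u{a}libanu \cite{Ba} to compactify the universal centralizer. Chow's theorem is used as an input.

\section{Background}

\subsection{Notation}

Let $G$ be a simple complex group of adjoint type with opposite Borel subgroups $B=TU$ and $B_-=TU_-$. It has simple roots $\alpha_i$, fundamental weights $\varpi_i$, fundamental coweights $\varpi_i^\vee$ and Chevalley generators $e_i,f_i$, for $i\in I$. We put $\rho=\sum\varpi_i$ and $\rho^\vee=\sum\varpi_i^\vee$, choose root vectors $e_\alpha$, and identify $\ft$ with $\ft^*$ by the Killing form $(\ ,\ )$. Let $\chi_i:U\to\C$ be the homomorphism with $\chi_i(\exp(ae_k))=\delta_{ik}a$, and let $\chi=\sum\chi_i$. For $v$ in the Weyl group $\Wy$, let $\bar v$ be the product of the elements $\bar s_i=\exp(-e_i)\exp(f_i)\exp(-e_i)$ along a reduced word.

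Fix $I_P\subsetneq I$, and put $I^P=I\setminus I_P$ and $r=|I^P|$. The corresponding opposite parabolic subgroups are $P=LU^P$ and $P_-=LU^P_-$. Write $U_L=U\cap L$ and $B_L=B\cap L$, and let $R^P$ be the set of roots of $U^P$. The centre $T_P$ of $L$ is identified with $(\C^*)^r$ by $q_j=\alpha_j$, $j\in I^P$. For $\beta=\sum n_i\alpha_i$ we put $q^\beta=\prod_{j\in I^P}q_j^{n_j}$.

Let $w_0\in\Wy$ and $w_P\in\Wy_P$ be the longest elements. Set $w=w_Pw_0$ and $N=\ell(w)$. Since $w\inv$ sends the simple roots of $L$ to simple roots and $R^P$ to negative roots,
\begin{equation}\label{e:w}
\bar wU\bar w\inv=U_LU_-^P,\qquad \chi(\bar w\inv u\bar w)=\chi(u)\quad(u\in U_L).
\end{equation}
In the flag variety $\B=G/B_-$ we write $v$ for the point $\bar vB_-$. It lies in the Schubert cell $C_v=B_-\cdot v$ and in the open cell $\Omega_v=\bar vUB_-/B_-$.

\subsection{Quantum cohomology}

Let $X=G^\vee/P^\vee$ be the homogeneous space of the dual group given by $I_P$. It has dimension $N$. We regard the equivariant parameter of $T^\vee$ as a point $h\in\ft$. The module
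\[
\Lambda=H^*_{T^\vee}(X)[q,\hbar]
\]
is free of rank $|\Wy/\Wy_P|$ over $\C[q,h,\hbar]$. It carries the operators $\nabla_j=\hbar q_j\partial_{q_j}+\sigma_j\star$, where $\sigma_j$ is the equivariant first Chern class of the $j$-th fundamental line bundle. The quotient $\Lambda/\hbar\Lambda$ is the small quantum cohomology ring $QH^*_{T^\vee}(X)$.

The projected Richardson varieties of $X$ are indexed by the pairs $v\le v'$ in $\Wy$ with $v'$ minimal in $v'\Wy_P$. They have dimension $\ell(v')-\ell(v)$, see \cite{KLS}.

\subsection{The Lie-theoretic LG model}

In the conventions of \cite{BK,C2}, Rietsch's model is
\[
Z=B_-\cap UT_P\bar wU,\qquad W(u_1t\bar wu_2)=\chi(u_1)+\chi(u_2).
\]
It maps to $T_P$ by $t$, and to $T$ by the projection $\gamma:B_-\to T$. The factorization is unique if we require $u_1\in U^P$. Since $\bar w\inv U^PB_-=B_-w\inv B_-$, the pair $(u_2,t)$ then identifies $Z$ with $(U\cap B_-w\inv B_-)\times T_P$. A reduced word for $w\inv$ gives Lusztig coordinates $u_2=\exp(a_1e_{i_1})\cdots\exp(a_Ne_{i_N})$ on an open torus. Rietsch's relative volume form is, up to sign, $\omega=\bigwedge da_k/a_k$; it is regular and nowhere zero on $Z$. We put
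\[
\hat\omega=\omega\wedge\bigwedge_j\frac{dq_j}{q_j},\qquad \eta=dW-(h,\gamma\inv d\gamma).
\]

\begin{defn}
An \emph{extension} of $Z$ is an irreducible normal affine variety $Z'$ over $\C^r$, whose part over $T_P$ is identified with $Z$, such that $W$ is regular on $Z'$ and $\hat\omega$ has a pole along every component of $Z'\setminus Z$. We call these components \emph{boundary divisors}.
\end{defn}

Let $Z'$ be $Z$ or an extension, with coordinate ring $R$. A vector field $\xi\in\Der_{\C[q]}(R)$ preserves each ideal $(q_j)$, so it is tangent to every boundary divisor. Hence $\eta(\xi)$ and $\dv\xi=\mathcal L_\xi\hat\omega/\hat\omega$ are regular in codimension one, and therefore regular. The \emph{Jacobi ring} and the \emph{Brieskorn lattice} are
\[
\Jac(Z')=R[h]\big/\bigl(\eta(\xi)\bigr),\qquad
G_0(Z')=R[h,\hbar]\Big/\sum_\xi\C[h,\hbar]\bigl(\hbar\dv\xi+\eta(\xi)\bigr),
\]
where $\xi$ runs over $\Der_{\C[q]}(R)$. Thus $G_0(Z')/\hbar G_0(Z')=\Jac(Z')$.

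For $Z'=Z$, multiplication by $\omega$ identifies $G_0(Z)$ with the usual cokernel of $\hbar d+\eta\wedge$ in relative $N$-forms. Let $\xi_j$ be the lift of $q_j\partial_{q_j}$ that fixes $u_2$. It preserves $\omega$, so the Gauss-Manin connection is
\begin{equation}\label{e:GM}
\nabla_j[f]=[\hbar\,\xi_j(f)+\eta(\xi_j)f].
\end{equation}

\begin{theorem}[Chow \cite{C1}, restated in these conventions in \cite{C2}]\label{t:chow}
There is a $\C[q^{\pm1},h,\hbar]$-linear isomorphism $G_0(Z)\to\Lambda[q\inv]$ which sends $[1]$ to $1$, commutes with the $\nabla_j$, and is a ring isomorphism modulo $\hbar$.
\end{theorem}

\subsection{Two results from Lie theory}

Embed $T$ in $\C^I$ by the simple roots. Let $\X\subset\B\times\B\times\C^I$ be the closure of $\{(tx,x,t): x\in\B,\ t\in T\}$.

\begin{theorem}[\cite{Br,BP}]\label{t:BP}
The projection $\X\to\C^I$ is flat, with reduced Cohen-Macaulay fibres. The fibre over $0$ is $\bigcup_{v\in\Wy}\overline{B_-\cdot v}\times\overline{B\cdot v}$.
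\end{theorem}

In \cite{BP} this family is constructed over the wonderful compactification of $G$. We have restricted it to an affine chart of the closure of $T$.

Let $F=\sum_{i\in I}F_i$, where $F_i\in\g_{-\alpha_i}$ and $(F_i,e_i)=1$. Write $F=F_L+F^P$ according to $I=I_P\sqcup I^P$.

\begin{theorem}[Kostant \cite{Ko}]\label{t:kostant}
The adjoint quotient map $F+\fb\to\ft/\Wy$ is a trivial principal $U$-bundle. Likewise $F_L+\fb_L\to\ft/\Wy_P$ is a trivial principal $U_L$-bundle.
\end{theorem}

\section{The LG model and its extension}

\subsection{Pl\"ucker coordinates}

Let $\check X=P_-\backslash G$. When acting on representations we pass to the simply connected cover of $G$. Let $V_i$ be the $i$-th fundamental representation, with highest weight vector $y_i^+$ and lowest weight vector $y_i^-=\bar w_0y_i^+$. The quotient $\pr:V_i\to M_i=V_i/\fu_-^PV_i$ is the simple $L$-module of highest weight $\varpi_i$.

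For $j\in I^P$ we identify $M_j$ with $\C$ by $\pr(y_j^+)=1$. The \emph{Pl\"ucker coordinates} of $\check X$ are
\[
p_y(g)=\pr(gy),\qquad y\in V_j,\ j\in I^P.
\]
For $i\in I_P$, define $i^*\in I_P$ by $\alpha_{i^*}=-w_P\alpha_i$. There is a non-degenerate $[L,L]$-invariant pairing $\langle\ ,\ \rangle$ between $M_i$ and $M_{i^*}$, unique up to a scalar. We put
\[
p_y(g)=\langle\pr(gy),\pr(gy_{i^*}^-)\rangle,\qquad y\in V_i,\ i\in I_P.
\]
This is a section of the line bundle of weight $\varpi_i+w_P\varpi_{i^*}$ on $\check X$. It is therefore a polynomial of that multidegree in the Pl\"ucker coordinates.

\subsection{Definition of the extension and statement}

Let $\check X^\circ\subset\check X$ be the locus where the $p_{y_i^+}$ $(i\in I)$ and the $p_{y_j^-}$ $(j\in I^P)$ are all non-zero. Their product has weight $\rho+w_P\rho$, so it is an anticanonical section. For $j\in I^P$ put $y_j'=\overline{w\inv s_j}\,y_j^+$. On $\check X^\circ\times T_P$ consider the function
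\begin{equation}\label{e:W}
\sum_{i\in I}\frac{p_{f_iy_i^+}}{p_{y_i^+}}+\sum_{j\in I^P}q_j\,\frac{p_{y_j'}}{p_{y_j^-}}.
\end{equation}
Let $A$ be the algebra of functions on $\check X^\circ\times T_P$ generated by the $q_j$ and by
\begin{equation}\label{e:A}
\frac{p_y}{p_{y_i^+}}\quad(i\in I,\ y\in V_i),\qquad
q^{\varpi_j-w\lambda}\,\frac{p_y}{p_{y_j^-}}\quad(j\in I^P,\ y\in V_j\text{ of weight }\lambda).
\end{equation}
We set $\Zb=\Spec A$.

\begin{theorem}\label{t:main}
Let $X=G^\vee/P^\vee$ be any projective homogeneous space of a simple complex group.
\begin{enumerate}
\item There is an isomorphism $Z\cong\check X^\circ\times T_P$ over $T_P$ which identifies $W$ with \eqref{e:W}.
\item The variety $\Zb$ is an extension of $Z$. It is flat over $\C^r$ with reduced Gorenstein fibres, $\omega$ generates the relative dualizing sheaf, and the pair $(\Zb,\Zb\setminus Z)$ is log canonical. The fibre over $q=0$ is a disjoint union of smooth irreducible strata, one of codimension $k$ for each projected Richardson variety of dimension $k$ in $X$.
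\item The isomorphism of Theorem~\ref{t:chow} restricts to an isomorphism $G_0(\Zb)\cong\Lambda$ which commutes with the $\nabla_j$. In particular there are isomorphisms of algebras over $\C[q,h]$ and $\C[q]$ respectively,
\[
\Jac(\Zb)\cong QH^*_{T^\vee}(X),\qquad A\big/\bigl(\xi(W):\xi\in\Der_{\C[q]}A\bigr)\cong QH^*(X).
\]
\item For every extension $Z'$, the identity of $Z$ extends to a morphism $Z'\to\Zb$. This is an isomorphism if and only if $\Jac(Z')$ is a finitely generated $\C[q,h]$-module. Hence $\Zb$ is the only extension whose Jacobi ring is the $\C[q,h]$-algebra $QH^*_{T^\vee}(X)$.
\end{enumerate}
\end{theorem}

Part (1) rewrites, in the manner of \cite{PR,SW,LRYZ}, the expression for $W$ by generalized minors in \cite{BK,LT}. We need it to make $A$ explicit. The new content is in parts (2)--(4). We prove (1) and (2) in this section, (3) in Sections~\ref{s:jac} and~\ref{s:conn}, and (4) in Section~\ref{s:unique}.

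\subsection{Comparison with the Lie-theoretic model}

\begin{lemma}\label{l:cell}
The map $g\mapsto P_-g$ is an isomorphism $U\cap B_-wB_-\to\check X^\circ$. For $g\in U\cap B_-wB_-$, $i\in I$ and $y\in V_i$, the ratio $p_y(g)/p_{y_i^+}(g)$ is the coefficient of $y_i^+$ in $gy$.
\end{lemma}

\begin{proof}
The points of $\check X$ where $p_{y_j^+}\ne0$ for all $j\in I^P$ are the points $P_-n$, for a unique $n\in U^P$. The elements of $U$ above such a point are the $un$ with $u\in U_L$.

The $p_{y_j^-}(n)$, $j\in I^P$, are all non-zero exactly when $n\bar w_0\in U_-^P\,l\,U^P$ for some $l\in L$. Then $p_{y_i^+}(n)=\langle\pr y_i^+,l\pr y_{i^*}^+\rangle$ for $i\in I_P$, and these are all non-zero exactly when $l\in U_Lw_PB_L$. On the other hand
\[
B_-wB_-\bar w_0=B_-w_PB=U_-^P(w_PB_L)U^P.
\]
So $un\in B_-wB_-$ if and only if $l$ exists and $ul\in w_PB_L$. Such a $u$ exists if and only if $P_-n\in\check X^\circ$. It is then unique and depends regularly on $n$. This proves the first claim.

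For $g=un\in B_-wB_-$, the vector $\pr(gy_{i^*}^-)=ul\pr(y_{i^*}^+)$ has lowest weight in $M_{i^*}$. Pairing with it extracts the highest weight component in $M_i$. This gives the second claim for $i\in I_P$, and for $i\in I^P$ it holds by definition.
\end{proof}

\begin{prop}\label{p:compare}
Part (1) of Theorem~\ref{t:main} holds. Moreover $\Zb$ is the closure of the image of the closed embedding $(u_1,u_2,t):Z\to U^P\times U\times T_P$ in $U^P\times U\times\C^r$.
\end{prop}

\begin{proof}
Let $\epsilon$ be conjugation by $\rho^\vee(-1)$. It negates $e_i$ and $f_i$, so $\epsilon(\bar w\inv)=\overline{w\inv}$. Given $u_1t\bar wu_2\in Z$ with $u_1\in U^P$, put
\[
g=\epsilon(u_2\inv)\in U\cap B_-wB_-,\qquad n=t\inv u_1t\in U^P.
\]
By Lemma~\ref{l:cell}, $(P_-g,t)$ defines an isomorphism $Z\to\check X^\circ\times T_P$, and the first sum in \eqref{e:W} is $\chi(g)=\chi(u_2)$.

From $n\bar wu_2\in B_-$ we get $\epsilon(n)\in B_-\,g\,\overline{w\inv}$. Hence for $j\in I^P$ and $y\in V_j$,
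\begin{equation}\label{e:n}
p_y(\epsilon(n))=p_{\overline{w\inv}y}(g)\big/p_{y_j^-}(g).
\end{equation}
Take $y=f_jy_j^+=\bar s_jy_j^+$. As $\ell(w\inv s_j)<\ell(w\inv)$, we have $\overline{w\inv}y=\overline{w\inv s_j}\,\bar s_j^{\,2}y_j^+=-y_j'$. So $\chi_j(n)=p_{y_j'}/p_{y_j^-}$, and the second sum in \eqref{e:W} is $\sum_jq_j\chi_j(n)=\chi(u_1)$.

The coefficients of $y_i^+$ in $gy$ generate $\C[U]$, and the Pl\"ucker coordinates generate $\C[U^P]$. So the first family in \eqref{e:A} generates the regular functions of $u_2$. By \eqref{e:n}, the second family generates those of $u_1=tnt\inv$.
\end{proof}

Conjugation by $\rho^\vee$ acts on $Z$, conjugating $u_1$ and $u_2$ and giving $q_j$ the degree $1+\operatorname{ht}(w_P\alpha_j)$. Thus $A$ is graded and generated in positive degrees. The function $W$ has degree $1$, while $\gamma$ and $\omega$ are invariant. We give $h$ and $\hbar$ degree $1$.

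\begin{remark}
Let $X=\LG(m)$. After exchanging the $e_i$ with the $f_i$, the variety $\check X$ and the cell of Lemma~\ref{l:cell} become those of \cite{PR}. The vectors $y_m'$ and $y_m^-$ correspond to the staircase partitions $\rho_{m-1}$ and $\rho_m$. It is shown in \cite{PR} that the other summands of their superpotential restrict on this cell to the functions $\chi_i$. So \eqref{e:W} is their superpotential. The algebra $A$ is generated by $q$, by the functions
\[
p_\lambda/p_\emptyset,\qquad q^{\,m-\ell(\lambda)}\,p_\lambda/p_{\rho_m}
\]
for strict partitions $\lambda$ with $\ell(\lambda)$ rows, and by the ratios of quadrics $p_y/p_{y_i^+}$ for $i<m$. The central fibre has $2^m$ components.
\end{remark}

\subsection{The geometry of the extension}

Regard $\C^r$ as the subspace of $\C^I$ on which the coordinates indexed by $I_P$ equal $1$. Let $\X_P$ be the restriction of $\X$ to it. By Theorem~\ref{t:BP}, $\X_P$ is reduced, Cohen-Macaulay and flat over $\C^r$, so it is the closure of its part over $T_P$. In particular it is stable under the diagonal action of $L$. Put
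\[
\Zt=\X_P\cap(\Omega_e\times\Omega_w\times\C^r),
\]
and write its points as $(x,x',q)$ with
\[
x=u_1\inv B_-,\qquad x'=\bar wu_2B_-,\qquad u_1,u_2\in U.
\]
Over $T_P$, the equation $x=tx'$ says that $u_1t\bar wu_2\in B_-$. By \eqref{e:w}, $U_L$ acts on $\Zt$, and $\{u_1\in U^P\}$ is a global slice. Proposition~\ref{p:compare} therefore gives
\begin{equation}\label{e:product}
\Zt\cong U_L\times\Zb.
\end{equation}
So $\Zb$ is Cohen-Macaulay and flat over $\C^r$, with reduced fibres. The function $W=\chi(u_1)+\chi(u_2)$ is regular on it.

Consider the following vector fields on $\B\times\B\times\C^r$, given by the action of $\g\times\g$:
\begin{equation}\label{e:fields}
(\xi,\xi)\quad(\xi\in\fl),\qquad (q^\alpha e_\alpha,e_\alpha),\quad(e_{-\alpha},q^\alpha e_{-\alpha})\quad(\alpha\in R^P).
\end{equation}
Over $t\in T_P$ they span $\{(\Ad_t\xi,\xi):\xi\in\g\}$, and hence they span the tangent spaces of the graph of $t$. By continuity they are tangent to $\X_P$. It follows that the fibre $\X_{P,0}$ over $q=0$ is stable under the connected group
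\[
H=(U_-^P\times U^P)\rtimes L,
\]
with $L$ embedded diagonally. The orbits of $H$ correspond to the Borel orbits in a stratum of the wonderful compactification, for which see \cite{Br,Sp}. We derive what we need directly.

\begin{lemma}\label{l:strata}
The $H$-orbits in $\X_{P,0}$ are the $H\cdot(v,v')$, where $v\le v'$ and $v'$ is minimal in $\Wy_Pv'$. These orbits are distinct, have codimension $\ell(v')-\ell(v)$ in $\X_{P,0}$, and all meet $\Omega_e\times\Omega_w$.
\end{lemma}

\begin{proof}
Each orbit of $U_-^P$, and each orbit of $U^P$, meets the fixed locus $\B^{T_P}$ in one point. This locus is the disjoint union of the flag varieties $L\cdot v'$, for $v'$ minimal in $\Wy_Pv'$, and the stabilizer of $v'$ in $L$ is $L\cap B_-$. So each $H$-orbit in $\B\times\B$ contains a unique pair $(v,v')$ with $v\in\Wy$ and $v'$ minimal. The orbit fibres over $P\cdot v'$ with fibre $C_v$, so its dimension is $\dim\B-\ell(v')+\ell(v)$.

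The point $(v',v')$ lies in every fibre of $\X$. Hence $\X_{P,0}$ contains $\overline{C_{v'}}\times\{v'\}$, and in particular all $(v,v')$ with $v\le v'$. Conversely let $(v,v')\in\X_{P,0}$. The variety $\X$ is stable under the simultaneous action of $T$ on the first factor $\B$ and on $\C^I$. So $(v,v')$ also lies in the fibre over $0\in\C^I$, and $v\le v'$ by Theorem~\ref{t:BP}.

Finally, the closure of $H\cdot(v,v')$ contains $(e,v')$. It therefore contains $\{e\}\times\overline{B'\cdot v'}$, where $B'=(L\cap B_-)U^P$. The unique fixed point of the Borel subgroup $B'$ is $w$. So the closure contains $(e,w)$, and the orbit meets the neighbourhood $\Omega_e\times\Omega_w$ of that point.
\end{proof}

Dividing by $U_L$ and inverting $v$ and $v'$ gives the stratification in part (2). The orbits of the points $(v,v)$ give the open strata. The morphism $\Zb\to\C^r$ is smooth along these, since it is flat with reduced fibres.

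\begin{lemma}\label{l:boundary}
Every component $D$ of $\Zb\setminus Z$ contains a component of the fibre over $q=0$.
\end{lemma}

\begin{proof}
The divisor $D$ is stable under the contracting $\C^*$-action, so it meets that fibre. It has dimension $N+r-1$, and one of the $q_j$ vanishes on it. The intersection thus has dimension at least $N$.
\end{proof}

Consequently $\Zb\to\C^r$ is smooth outside a subset of codimension two, and $\Zb$ is normal by Serre's criterion.

It remains to study the volume form. Let $\mathcal O(\rho)$ be the square root of $K_\B\inv$, and let $\theta$ be a nowhere zero section of $K_\B\otimes\mathcal O(2\rho)$. Let $\pi_v$ be the extremal section of $\mathcal O(\rho)$ whose non-vanishing locus is $\Omega_v$. Then
\[
\tilde\omega=\frac{\theta}{\pi_e\pi_w}(x')
\]
is a $U_L$-invariant relative volume form on the part of $\Zt$ over $T_P$. By Lemma~\ref{l:charts}, it is the product of $\omega$ and an invariant volume form on $U_L$.

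\begin{lemma}\label{l:form}
The form $\tilde\omega$ extends to a nowhere zero relative volume form on $\Zt\cap(\Omega_v\times\Omega_v\times\C^r)$, for every $v\in\Wy$.
\end{lemma}

\begin{proof}
Choose coordinates $s_\alpha$ on $\Omega_v$ with $s_\alpha(tx)=\alpha(t)s_\alpha(x)$, indexed by the roots with $v\inv\alpha>0$. Write $s_\alpha$ and $s'_\alpha$ for the coordinates of $x$ and $x'$. In this chart $\X_P$ is the affine space
\[
s_\alpha=q^\alpha s'_\alpha\quad(\alpha>0),\qquad s'_\alpha=q^{-\alpha}s_\alpha\quad(\alpha<0).
\]
The form $\theta/\pi_v^2$ is a constant multiple of $\bigwedge ds_\alpha$, and $(\pi_v/\pi_e)(x)=q^{\rho-v\rho}(\pi_v/\pi_e)(x')$. The negative roots $\alpha$ that occur have sum $v\rho-\rho$. So the powers of $q$ cancel, and up to a constant
\[
\tilde\omega=\frac{\pi_v}{\pi_e}(x)\,\frac{\pi_v}{\pi_w}(x')\bigwedge_{\alpha>0}ds'_\alpha\wedge\bigwedge_{\alpha<0}ds_\alpha .
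\]
Both ratios are units on the open set in question.
\end{proof}

By Lemmas~\ref{l:strata} and~\ref{l:boundary}, these open sets meet every boundary divisor. So $\omega$ generates the relative dualizing sheaf in codimension one, and hence everywhere, that sheaf being reflexive. Thus $\Zb$ and its fibres are Gorenstein, and the divisor of $\hat\omega$ is minus the reduced boundary. Since $\hat\omega$ is the invariant form of an open torus, it has at most a simple pole along any divisor over $\Zb$. The pair $(\Zb,\Zb\setminus Z)$ is therefore log canonical. This completes the proof of part (2).

\section{The relations in the Jacobi ring}\label{s:jac}

We work on $\Zt$ and put
\[
\mu=\Ad(u_1\inv)(F+h),\qquad \mu'=\Ad(\bar wu_2)(F+h).
\]
Let $(\xi,\xi')$ be one of the fields \eqref{e:fields}. Over $T_P$ and for small $s$, write
\[
e^{s\xi}u_1\inv=u_1(s)\inv\beta,\qquad e^{s\xi'}\bar wu_2=\bar wu_2(s)\beta',\qquad\beta,\beta'\in B_-.
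\]
The point $z=u_1t\bar wu_2$ of $Z$ moves to $\beta z\beta'^{-1}$. Decomposing $\Ad(u_1)\xi$ and $\Ad(\bar wu_2)\inv\xi'$ along $\g=\fu\oplus\fb_-$, we obtain
\begin{equation}\label{e:moment}
\eta(\xi,\xi')=(\mu',\xi')-(\mu,\xi).
\end{equation}
The field $\xi_j$ is induced by $(\varpi_j^\vee,0)+q_j\partial_{q_j}$, so it is regular on $\Zb$. The same computation applies to it and gives
\begin{equation}\label{e:etaj}
\eta(\xi_j)=-(\mu,\varpi_j^\vee)\in A[h].
\end{equation}

By \eqref{e:w} we have $\Ad(\bar w)F=F_L+\sum_{j\in I^P}E_j$, where $E_j$ is a root vector for $w_P\alpha_j\in R^P$. The elements $F^P$ and $E_j$ are fixed by $U_L$. By Theorem~\ref{t:kostant} there is therefore a morphism
\[
\ft/\Wy_P\times\C^r\longrightarrow\ft/\Wy,\qquad([\kappa],q)\longmapsto\Bigl[F^P+\kappa+\sum_jq_jE_j\Bigr]\qquad(\kappa\in F_L+\fb_L).
\]
Define $Y=(\ft/\Wy_P\times\C^r)\times_{\ft/\Wy}\ft$. This is a form of the equivariant Peterson scheme of \cite{Pe,R}.

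\begin{prop}\label{p:jac}
We have $\Jac(\Zb)\cong\C[Y]$, and this is a free $\C[q,h]$-module of rank $|\Wy/\Wy_P|$.
\end{prop}

\begin{proof}
The scheme $Y$ is cut out of the affine space $\ft/\Wy_P\times\C^r\times\ft$ by $|I|$ equations. They are homogeneous for the grading above, as one sees by applying $c\Ad(\rho^\vee(c))$ for $c\in\C^*$. At $q=0$ they define $\ft/\Wy_P\times_{\ft/\Wy}\ft$, which is finite and flat of degree $|\Wy/\Wy_P|$ over $\ft$. So together with the coordinates of $q$ and $h$ they form a regular sequence, and $\C[Y]$ is free of the stated rank. The fibre over $(0,h)$ is reduced for regular $h$, so $Y$ is reduced.

Let $\tilde Y\subset U\times U\times\C^r\times\ft$ be the zero scheme of the right-hand side of \eqref{e:moment}, for all the fields \eqref{e:fields}. In components its equations are
\[
\mu_\fl=\mu'_\fl,\qquad \mu_\alpha=q^\alpha\mu'_\alpha,\qquad\mu'_{-\alpha}=q^\alpha\mu_{-\alpha}\qquad(\alpha\in R^P).
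\]
We have $\mu\in F+\fb$ and $\mu'\in F_L+\sum E_j+\fb_L+\fu_-^P$. So the equations say exactly that
\begin{equation}\label{e:lax}
\mu=F^P+\kappa+\sum_jq_jE_j,\qquad \mu'=\sum_jq_jF_j+\kappa+\sum_jE_j
\end{equation}
for some $\kappa\in F_L+\fb_L$. The two expressions in \eqref{e:lax} are conjugate when $q\in T_P$, so they have the same image in $\ft/\Wy$ for all $(\kappa,q)$. By Theorem~\ref{t:kostant}, the map $(u,h)\mapsto(\Ad(u)(F+h),h)$ is an isomorphism $U\times\ft\to(F+\fb)\times_{\ft/\Wy}\ft$. Applying this to $u_1\inv$ and to $u_2$ gives
\[
\tilde Y\cong\bigl((F_L+\fb_L)\times\C^r\bigr)\times_{\ft/\Wy}\ft\cong U_L\times Y.
\]

At a point of $\tilde Y$ with $q\in T_P$ and $h$ regular, $u_1t\bar wu_2$ centralizes the regular semisimple element $F+h\in\fb_-$. It therefore lies in $B_-$. Such points are dense in the reduced scheme $\tilde Y$, so $\tilde Y\subset\Zt\times\ft$.

Let $J$ be the ideal generated by the values of $\eta$ on all relative vector fields of $\Zt$. It contains the ideal of $\tilde Y$. The two ideals agree over $T_P$, where the fields \eqref{e:fields} span the relative tangent bundle. Since $\C[\tilde Y]$ has no $q$-torsion, they are equal. Finally, $\eta$ is pulled back from $\Zb$ under \eqref{e:product}, so $J$ is generated by the Jacobian ideal of $\Zb$.
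\end{proof}

\begin{lemma}\label{l:points}
For $q=0$ and regular $h$, each open stratum of the central fibre contains exactly one point of $Y$. At the point in the stratum of $(v,v)$ we have $\eta(\xi_j)=-(vh,\varpi_j^\vee)$.
\end{lemma}

\begin{proof}
The points of $Y$ over $(0,h)$ are given by $\kappa=\Ad(l)(vh)$ with $l\in L$, one point for each minimal $v$. As $\kappa$ is regular semisimple in $\g$, \eqref{e:lax} gives $\mu=\Ad(n_-l\bar v)h$ and $\mu'=\Ad(nl\bar v)h$ for some $n_-\in U_-^P$ and $n\in U^P$. There is only one point $gB_-\in\B$ with $\Ad(g\inv)\mu\in h+\fu_-$, so $x=n_-l\cdot v$. In the same way $x'=nl\cdot v$. Hence $(x,x')\in H\cdot(v,v)$. The last claim follows from \eqref{e:etaj}, since $\varpi_j^\vee$ is central in $\fl$.
\end{proof}

\section{The B-model connection}\label{s:conn}

We now prove part (3) of Theorem~\ref{t:main}. Put $S=\C[q,h,\hbar]$ and $d=|\Wy/\Wy_P|$.

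The $S$-module $G_0(\Zb)$ is graded in non-negative degrees, and its quotient by $\hbar$ is $\Jac(\Zb)$. By Proposition~\ref{p:jac} and induction on the degree, it is generated by $d$ elements. Derivations localize, so $G_0(\Zb)[q\inv]=G_0(Z)$, which is free of rank $d$ by Theorem~\ref{t:chow}. The $d$ generators are therefore independent. Thus $G_0(\Zb)$ is free over $S$, and Theorem~\ref{t:chow} embeds it in $\Lambda[q\inv]$. Call the image $\Lambda'$. It contains $1$, and it is stable under the $\nabla_j$ by \eqref{e:GM} and \eqref{e:etaj}.

Let $\nabla=\sum_j\nabla_j$, and consider the elements
\begin{equation}\label{e:cyclic}
1,\ \nabla1,\ \dots,\ \nabla^{d-1}1\ \in\ \Lambda\cap\Lambda'.
\end{equation}
In $\Lambda/(q,\hbar)\Lambda=H^*_{T^\vee}(X)$ they become the powers of $\sum_j\sigma_j$. This class takes distinct values at the $d$ torus fixed points, for generic $h$.

In $\Lambda'/(q,\hbar)\Lambda'$ they become the powers of $\sum_j\eta(\xi_j)$. By Lemma~\ref{l:points} this function takes the values $-(h,v\inv\sum_j\varpi_j^\vee)$ at the $d$ points over $(0,h)$. These are distinct for generic $h$, because the stabilizer of $\sum_{j\in I^P}\varpi_j^\vee$ is $\Wy_P$.

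By Vandermonde's formula, the determinant of \eqref{e:cyclic} in a basis of $\Lambda$ is not divisible by any $q_j$, and the same holds for $\Lambda'$. So the localizations of $\Lambda$ and $\Lambda'$ at the prime $(q_j)$ are equal, both having \eqref{e:cyclic} as a basis. At every other prime of height one they are equal because $\Lambda'[q\inv]=\Lambda[q\inv]$. A free $S$-module is the intersection of its localizations at the primes of height one. Hence $\Lambda'=\Lambda$.

Modulo $\hbar$ we obtain a bijection $\Jac(\Zb)\to QH^*_{T^\vee}(X)$. Both rings embed in their localizations, where the map is multiplicative by Theorem~\ref{t:chow}. So it is a ring isomorphism. Setting $h=0$ gives the non-equivariant statement.\qed

\section{Uniqueness of the extension}\label{s:unique}

We prove part (4) of Theorem~\ref{t:main}. Let $Z'$ be an extension.

Let $\nu$ be the valuation of a boundary divisor of $Z'$. Then $\nu(q_j)\ge0$ and $\nu(W)\ge0$. A divisorial valuation along which the invariant volume form of a torus has a pole is monomial, since the log canonical places of a toric pair are toric; see \cite[Section 1]{GHK}. So $\nu$ is monomial in both coordinate systems $(a,q)$ and $(a',q)$ of Lemma~\ref{l:charts}.

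A monomial valuation of a Laurent polynomial is the minimum of its values on the monomials that occur. Hence \eqref{e:laurent} gives $\nu(a_k)\ge0$ and $\nu(a'_k)\ge0$ for all $k$. It follows that $\nu$ is non-negative on the regular functions of $u_2\in U$ and of $u_1'\in U$. It is then non-negative on those of $u_1$, which is the first factor of $u_1'$ in $U=U^PU_L$. By Proposition~\ref{p:compare}, $\nu\ge0$ on $A$. Since $Z'$ is normal, $A\subset\C[Z']$. This gives the morphism $\varphi:Z'\to\Zb$.

If $\varphi$ is an isomorphism, then $\Jac(Z')$ is finite over $\C[q,h]$ by Proposition~\ref{p:jac}. Conversely, suppose that $\Jac(Z')$ is finite. The image of $\Spec\Jac(Z')$ in $\Zb\times\ft$ is then closed. It contains the part of $Y$ over $T_P$, and so it contains $Y$.

Let $D$ be a boundary divisor of $\Zb$, on which $q_j=0$, say. By Lemmas~\ref{l:boundary} and~\ref{l:points}, $D\times\ft$ contains a point of $Y$ at which $\Zb\to\C^r$ is smooth. The flat map $Y\to\C^r\times\ft$ is open, so we can move this point to a point $(c,h)\in Y$ with $c\in D$ at which only $q_j$ vanishes. Near $c$, the variety $\Zb$ is smooth and the boundary is the smooth divisor $D$.

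The point $c$ has a preimage in $Z'$, which lies on some boundary divisor $D'$. The centre of $D'$ on $\Zb$ passes through $c$. A volume form with only a simple pole along a smooth divisor in a smooth variety has no pole along any exceptional divisor. Since $\hat\omega$ has a pole along $D'$, the valuations of $D'$ and $D$ coincide.

Thus every $f\in\C[Z']$ is regular on $Z$ and at the generic point of every boundary divisor of $\Zb$. By normality $f\in A$, and $\varphi$ is an isomorphism.\qed

\appendix
\section{Two Laurent polynomial charts}

Each point of $Z$ has a unique factorization $u_1t\bar wu_2$ with $u_1\in U^P$. By \eqref{e:w} it also has a unique factorization $u_1't\bar wu_2'$ with $\bar wu_2'\bar w\inv\in U_-^P$. In the second case $u_1'^{-1}B_-=t\bar wu_2'B_-$ lies in $C_w=U_-^P\cdot w$, and $(u_1'^{-1},t)$ identifies $Z$ with $(U\cap B_-wB_-)\times T_P$. Let $a_k$ be Lusztig coordinates of $u_2$, and let $a'_k$ be Lusztig coordinates of $u_1'^{-1}$.

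\begin{lemma}\label{l:charts}
There are Laurent polynomials $P_j$ and $P_j'$ such that
\begin{equation}\label{e:laurent}
W=\sum_{k=1}^Na_k+\sum_{j\in I^P}q_jP_j(a)=-\sum_{k=1}^Na'_k+\sum_{j\in I^P}q_jP'_j(a').
\end{equation}
Up to non-zero constants, $\omega=\bigwedge da'_k/a'_k$, and $\tilde\omega$ is the product of $\omega$ and an invariant volume form on $U_L$.
\end{lemma}

\begin{proof}
The first formula is \eqref{e:W}. For the second, note that $t(\bar wu_2'\bar w\inv)t\inv\in U_-^P$ depends only on $u_1'$. The non-zero summands of $\chi(u_2')$ are the coordinates of $\bar wu_2'\bar w\inv$ along the roots $-w_P\alpha_j$, $j\in I^P$. So they have the form $q_jP_j'(a')$.

For $v\in\Wy$, let $\omega_v$ be a nowhere zero volume form on the affine space $C_v$, multiplied by $\pi_v/\pi_e$. We claim that $\omega_v$ is a constant multiple of $\bigwedge db_k/b_k$ in the coordinates $\exp(b_1e_{i_1})\cdots\exp(b_ne_{i_n})B_-$ given by a reduced word for $v$. The Bott-Samelson variety of this word has canonical bundle $\mathcal O(-\partial)\otimes\mathcal O(-\rho)$, where $\partial$ is the complement of $C_v$ \cite[Section 2.2]{BrK}. So it carries a rational volume form with divisor $-\partial-\operatorname{div}(\pi_e)$. On $C_v$ this form is a multiple of $\omega_v$. On the affine chart with coordinates $b_k$, the section $\pi_e$ has no zeros and $\partial=\{\prod b_k=0\}$. The claim follows.

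Now divide $\tilde\omega$ by an invariant volume form on $U_L$, and evaluate the quotient on the two slices. On the first slice, $x'\in U^P\cdot e$ and $\tilde\omega=(\pi_e/\pi_w)\,\theta/\pi_e^2$. Translation by $\bar w\inv$ turns the quotient into $\omega_{w\inv}$ at the point $u_2B_-$. By the claim it is a constant multiple of $\omega$.

The form $\theta/(\pi_e\pi_w)$ has $T$-weight $\rho+w\rho=\rho-w_P\rho$, which is trivial on $T_P$. So $\tilde\omega$ may equally be computed at $x$. On the second slice, $x\in C_w$ and $\tilde\omega=(\pi_w/\pi_e)\,\theta/\pi_w^2$. The quotient is $\omega_w$ at the point $u_1'^{-1}B_-$, which is a constant multiple of $\bigwedge da'_k/a'_k$.
\end{proof}

\begin{thebibliography}{LRYZ}

\bibitem[Ba]{Ba} A.~B\u{a}libanu, \emph{The partial compactification of the universal centralizer}, Selecta Math. 29 (2023).

\bibitem[BK]{BK} A.~Berenstein and D.~Kazhdan, \emph{Geometric and unipotent crystals II}, Contemp. Math. 433 (2007), 13--88.

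\bibitem[Br]{Br} M.~Brion, \emph{The behaviour at infinity of the Bruhat decomposition}, Comment. Math. Helv. 73 (1998), 137--174.

\bibitem[BrK]{BrK} M.~Brion and S.~Kumar, \emph{Frobenius splitting methods in geometry and representation theory}, Birkh\"auser, 2005.

\bibitem[BP]{BP} M.~Brion and P.~Polo, \emph{Large Schubert varieties}, Represent. Theory 4 (2000), 97--126.

\bibitem[C1]{C1} C.~H.~Chow, \emph{The $D_\hbar$-module mirror conjecture for flag varieties}, arXiv:2311.15523.

\bibitem[C2]{C2} C.~H.~Chow, \emph{Gamma conjecture I for flag varieties}, arXiv:2501.13221.

\bibitem[CCIT]{CCIT} T.~Coates, A.~Corti, H.~Iritani and H.-H.~Tseng, \emph{Hodge-theoretic mirror symmetry for toric stacks}, J. Differential Geom. 114 (2020), 41--115.

\bibitem[GHK]{GHK} M.~Gross, P.~Hacking and S.~Keel, \emph{Birational geometry of cluster algebras}, Algebr. Geom. 2 (2015), 137--175.

\bibitem[GS]{GS} M.~Gross and B.~Siebert, \emph{Intrinsic mirror symmetry}, arXiv:1909.07649.

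\bibitem[HNY]{HNY} J.~Heinloth, B.~C.~Ng\^o and Z.~Yun, \emph{Kloosterman sheaves for reductive groups}, Ann. of Math. 177 (2013), 241--310.

\bibitem[KY]{KY} S.~Keel and T.~Y.~Yu, \emph{The Frobenius structure theorem for affine log Calabi-Yau varieties containing a torus}, Ann. of Math. 198 (2023), 419--536.

\bibitem[KLS]{KLS} A.~Knutson, T.~Lam and D.~Speyer, \emph{Projections of Richardson varieties}, J. Reine Angew. Math. 687 (2014), 133--157.

\bibitem[Ko]{Ko} B.~Kostant, \emph{On Whittaker vectors and representation theory}, Invent. Math. 48 (1978), 101--184.

\bibitem[LT]{LT} T.~Lam and N.~Templier, \emph{The mirror conjecture for minuscule flag varieties}, arXiv:1705.00758.

\bibitem[LRYZ]{LRYZ} C.~Li, K.~Rietsch, M.~Yang and C.~Zhang, \emph{A Pl\"ucker coordinate mirror for partial flag varieties and quantum Schubert calculus}, arXiv:2401.15640.

\bibitem[MR]{MR} B.~Marsh and K.~Rietsch, \emph{The B-model connection and mirror symmetry for Grassmannians}, arXiv:1307.1085.

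\bibitem[PR]{PR} C.~Pech and K.~Rietsch, \emph{A Landau-Ginzburg model for Lagrangian Grassmannians, Langlands duality and relations in quantum cohomology}, arXiv:1304.4958.

\bibitem[Pe]{Pe} D.~Peterson, \emph{Quantum cohomology of $G/P$}, lectures at MIT, 1997.

\bibitem[RS]{RS} T.~Reichelt and C.~Sevenheck, \emph{Logarithmic Frobenius manifolds, hypergeometric systems and quantum $\mathcal D$-modules}, J. Algebraic Geom. 24 (2015), 201--281.

\bibitem[R]{R} K.~Rietsch, \emph{A mirror symmetric construction of $qH^*_T(G/P)_{(q)}$}, Adv. Math. 217 (2008), 2401--2442.

\bibitem[SW]{SW} P.~Spacek and C.~Wang, \emph{Canonical Landau-Ginzburg models for cominuscule homogeneous spaces}, arXiv:2410.05070.

\bibitem[Sp]{Sp} T.~A.~Springer, \emph{Intersection cohomology of $B\times B$-orbit closures in group compactifications}, J. Algebra 258 (2002), 71--111.

\end{thebibliography}
\end{document}
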